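\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\title{A short proof of the saturation thresholds\\ for stochastic matrices with a Toeplitz interior}
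\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the stochastic matrices of order $n\ge3$ that are Toeplitz except in their first $m$ and last $m$ rows. Verbeken and Ginis showed that these matrices attain the whole Karpelevi\v{c} region exactly when $m\ge\lceil(n-1)/4\rceil$, and every stochastic spectrum exactly when $m=\lfloor n/2\rfloor$. They also found the threshold for each boundary arc. We give a simpler proof of all three statements. For the arcs, we count orbits of vertices of a polygon and multiply the eigenvector equations around a cycle. This replaces a rank argument and the second-order matrix estimates of the original proof. For complete spectra, we keep the original test matrices. One quartic polynomial recovers their pairs of states from the spectrum, and orders of vanishing at one point count the parameters that the spectrum retains.
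\end{abstract}

\section{Introduction}
\label{sec:intro}

The eigenvalues of the row-stochastic matrices of order $n$ fill the Karpelevi\v{c} region $\Theta_n$. Circulant stochastic matrices reach only the convex hull $H_n$ of the $n$th roots of unity. Verbeken and Ginis \cite{VG} passed from one class to the other by freeing rows, and determined how many must be freed to recover all eigenvalues or all spectra. Our aim is to simplify their proof.

Number the states $0,\ldots,n-1$ and let $0\le m\le\floor{n/2}$. The states in $I_{n,m}=\{m,\ldots,n-m-1\}$ are called \emph{interior}. The other $2m$ states, which are consecutive modulo $n$, are called \emph{boundary} states. Let $\Q_{n,m}$ be the set of stochastic matrices $P$ for which $P_{ij}$ depends only on $j-i$ when $i$ is interior. These compact convex sets increase with $m$, and the last of them contains all stochastic matrices of order $n$.

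Write $\Om_{n,m}$ for the set of eigenvalues of matrices in $\Q_{n,m}$. Let $m_n^*$ be the least $m$ with $\Om_{n,m}=\Theta_n$. Let $j_n^*$ be the least $m$ for which $\Q_{n,m}$ realises every stochastic spectrum of order $n$, with multiplicities. For a boundary arc $A$ of $\Theta_n$, endpoints included, let $\kappa_n(A)$ be the least $m$ with $A\subseteq\Om_{n,m}$.

\begin{theorem}[Saturation thresholds; {\cite[Theorem~1.1]{VG}}]
\label{thm:main}
If $n\le2$, then $m_n^*=j_n^*=0$. If $n\ge3$, then
\[
 m_n^*=\ceil{\frac{n-1}4},\qquad j_n^*=\floor{\frac n2}.
\]
An arc $A$ whose endpoints are roots of unity of orders $q<s$ has $\kappa_n(A)=0$ when $q=1$, and $\kappa_n(A)=\ceil{\frac12\floor{n/q}}$ when $q\ge2$.
\end{theorem}

The arcs were determined by Karpelevi\v{c} \cite{Karpelevic} and restated by Ito \cite{Ito}; see \cite{KLS} for a sharper description and \cite{VGpolygons} for a recent proof. Matrices realising them are constructed in \cite{JP,KS}. The method of invariant polygons is due to Dmitriev and Dynkin \cite{DD}. We use the Karpelevi\v{c}--Ito equation and Perron--Frobenius theory, and assume no result of \cite{VG}. Several constructions are borrowed from that paper. Each is credited and proved where it appears.

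The main simplification is in the lower bound for an arc. As in \cite{VG}, we let an eigenvalue tend to the endpoint $\zeta$ of order $q$ and obtain a limiting polygon. If there are too few boundary states, some orbit of its vertices under multiplication by $\zeta$ comes from interior states alone. This forces $q\mid n$, with no appeal to multiplicities or ranks.

The case $q\mid n$ is handled in \cite[Section~4]{VG} by a matrix expansion, a coercivity inequality for cycle averages and an energy estimate. We use one scalar identity instead. After division by $\zeta$, the eigenvalue is a geometric mean of $q$ numbers, one for each state on a cycle. The Toeplitz rows make these numbers agree to first order, so their geometric and arithmetic means agree to second order. To that order, the arithmetic mean cannot cross a certain line, while the eigenvalue does cross it. Combining eigenvector equations along cycles is a familiar device, used for example in \cite{VGpolygons,VGdoubly}. The new step is the comparison of the two means.

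For complete spectra, we keep the test matrices of \cite[Section~5]{VG} and shorten the two main steps in even order. A quartic polynomial replaces a constrained minimisation with Lagrange multipliers. An order of vanishing replaces a change of variables, a determinant recurrence and a Jacobian computation.

Sections~\ref{sec:chains}--\ref{sec:products} treat individual eigenvalues, and Section~\ref{sec:spectra} treats complete spectra. We begin with three elementary facts. State labels are read modulo $n$.

\begin{proposition}
\label{prop:basic}
Let $n\ge2$.
\begin{enumerate}
\item[\textup{(a)}] A stochastic matrix $P$ lies in $\Q_{n,m}$ exactly when some probability vector $c$ satisfies $P_{i,i+h}=c_h$ for every interior $i$ and every $h$. In particular, $\Om_{n,0}=H_n$.
\item[\textup{(b)}] If $\lambda\in\Om_{n,m}$ and $0\le\rho\le1$, then $\rho\lambda\in\Om_{n,m}$.
\item[\textup{(c)}] If $m\ge1$ and $P\in\Q_{n,m}$ has no transition out of $I_{n,m}$, then every interior state is absorbing.
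\end{enumerate}
\end{proposition}
\begin{proof}
(a) The Toeplitz condition matches $n-1$ entries of consecutive interior rows, and the row sums match the last one. The converse is clear. For $m=0$, the eigenvalues are $\sum_hc_h\omega^h$ with $\omega^n=1$.

(b) For $\lambda=1$, use $[0,1]\subseteq H_n$. Otherwise a left eigenvector of $P$ for $\lambda$ annihilates the all-ones vector $\one$. Hence $\rho P+(1-\rho)\one\one^T/n\in\Q_{n,m}$ has eigenvalue $\rho\lambda$.

(c) If $c_h>0$, then $I_{n,m}+h=I_{n,m}$. A nonempty proper cyclic interval has a unique first state, so $h=0$.
\end{proof}

The case $n=1$ of the theorem is trivial. For $n=2$, the possible spectra are $\{1,t\}$ with $-1\le t\le1$, and the circulant with first row $\frac12(1+t,1-t)$ realises each of them. From now on, $n\ge3$.

\section{Boundary arcs and chain realisations}
\label{sec:chains}

Let $p/q$ and $p'/s$, with $q<s$, be adjacent among the reduced fractions in $[0,1]$ with denominator at most $n$. Then $|p'q-ps|=1$ and $q+s>n$. The corresponding arc $A$ is the part of $\partial\Theta_n$ in the closed sector between the angles $2\pi p/q$ and $2\pi p'/s$. Put $d=\floor{n/q}$. The Karpelevi\v{c}--Ito theorem \cite{Karpelevic,Ito}, quoted also in \cite[Theorem~1.1]{KLS}, says that each $\lambda\in A$ satisfies
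\begin{equation}
 (\lambda^q-1+\alpha)^d=\alpha^d\lambda^{qd-s}
 \label{eq:ito}
\end{equation}
for some $\alpha\in[0,1]$. Here $\lambda\ne0$, since $0$ is interior to $H_n$.

On any ray from $0$, the farthest point of $\Theta_n$ is a boundary point. Proposition~\ref{prop:basic}(b) therefore gives
\begin{equation}
 A\subseteq\Om_{n,m}\quad\Longrightarrow\quad
 \text{every point of $\Theta_n$ in the sector of $A$ lies in $\Om_{n,m}$}.
 \label{eq:sector}
\end{equation}

The next matrices are the chains of \cite[Theorem~2.1]{VG}. We need only an eigenvector.

\begin{proposition}
\label{prop:chains}
If $q\ge2$ and $0\le\alpha\le1$, every nonzero solution of \eqref{eq:ito} lies in $\Om_{n,\ceil{d/2}}$.
\end{proposition}
\begin{proof}
For $0\le j<d$, let $j'=(j+1)\bmod d$, and let $\ell_j$ count the integers in $[0,s)$ congruent to $j'$ modulo $d$. Then $\sum_j\ell_j=s$, and $\ell_j\ge1$ because $s>n/2\ge d$.

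Send each state $i\ge d$ to $i-d$ with probability $1$. Send each state $j<d$ to $j+(q-1)d$ with probability $1-\alpha$ and to $j'+(\ell_j-1)d$ with probability $\alpha$, adding these probabilities if the targets coincide. The vector given by $v_{j+kd}=\lambda^{-k}v_j$ satisfies the eigenvector equations in all rows $i\ge d$. The remaining equations are
\[
 \alpha v_{j'}=\lambda^{\ell_j-q}(\lambda^q-1+\alpha)v_j\qquad(0\le j<d).
\]
For $\alpha>0$, start from $v_0=1$ and solve them in turn. The last one holds by \eqref{eq:ito}. For $\alpha=0$, they hold for any $v_0,\ldots,v_{d-1}$. Finally, subtract $\ceil{d/2}$ from every label. The $d$ exceptional rows become boundary rows, so the matrix lies in $\Q_{n,\ceil{d/2}}$.
\end{proof}

\section{Invariant polygons and limiting cycles}
\label{sec:polygons}

For an integer $M\ge3$, put
\[
 u=e^{2\pi\ii/M},\qquad \varphi(z)=\Re\bigl((z-1)e^{-\pi\ii/M}\bigr).
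\]
The real-affine function $\varphi$ vanishes at $1$ and $u$, and is negative at all other $M$th roots of unity. The following inequality underlies the Dmitriev--Dynkin angle bound; compare \cite{DD} and \cite[Lemma~3.1]{VG}.

\begin{lemma}
\label{lem:polygon}
Let $z_1,\ldots,z_N$ have product $1$ and arguments $\theta_j\in(0,\pi)$ with sum $2\pi$. If $\varphi(z_j)\ge0$ for all $j$, then $N\ge M$. If in addition $N=M$, then every $z_j$ equals $u$.
\end{lemma}
\begin{proof}
The hypothesis reads $|z_j|\cos(\theta_j-\pi/M)\ge\cos(\pi/M)$, so $|\theta_j-\pi/M|<\pi/2$. Multiplying and using the strict concavity of $\log\cos$, we obtain
\[
 \cos^N(\pi/M)\le\prod_j\cos(\theta_j-\pi/M)\le\cos^N(2\pi/N-\pi/M).
\]
Thus $N\ge M$. If $N=M$, equality holds throughout, so $\theta_j=2\pi/M$ and $|z_j|=1$.
\end{proof}

We now fix an arc $A$ and an integer $m$, and suppose that
\begin{equation}
 q\ge2,\qquad 2\le2m<d,\qquad A\subseteq\Om_{n,m}.
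 \label{eq:false}
\end{equation}
Section~\ref{sec:products} will show that this is impossible. By complex conjugation, we may assume $p'q-ps=1$. Put $\zeta=e^{2\pi\ii p/q}$, $M=qd$ and $\nu=(qd-s)/d$. Then $\zeta^{-s}=u^d$. Since $d\ge3$ and $qd-s\le n-s\le q-1$, we have $\nu<(q-1)/2$.

For small $\alpha>0$, the implicit function theorem gives a solution $\mu$ near $1$ of
\[
 \mu^q=1-\alpha+\alpha u\mu^\nu,
\]
with the principal value of the power. Comparing coefficients gives
\[
 \mu=1+(u-1)\left[\frac\alpha q+\frac{\alpha^2}{q^2}
 \left(\nu u-\frac{q-1}2(u-1)\right)\right]+O(\alpha^3).
\]
The square bracket has imaginary part $\alpha^2q^{-2}\bigl(\nu-\frac{q-1}2\bigr)\sin(2\pi/M)<0$. Also, $\varphi(1+(u-1)z)=-2\sin(\pi/M)\Im z$. Hence, for some $C>0$ and all small $\alpha$,
\begin{equation}
 \mu^q=1+\alpha(u-1)+O(\alpha^2),\qquad \varphi(\mu)\ge C\alpha^2.
 \label{eq:crossing}
\end{equation}
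These expansions also occur in \cite[Sections~3--4]{VG}.

The number $\lambda=\zeta\mu$ solves \eqref{eq:ito}, so it belongs to $\Theta_n$ by Proposition~\ref{prop:chains}. Its argument is slightly larger than that of $\zeta$. By \eqref{eq:sector}, there are $P\in\Q_{n,m}$ and $v$ with $Pv=\lambda v$ and $\max_i|v_i|=1$. Let $\alpha\to0$ along a sequence on which $P\to R\in\Q_{n,m}$ and $v\to x$. Then $Rx=\zeta x$ and $x\ne0$.

\begin{proposition}
\label{prop:limit}
Under \eqref{eq:false}, we have $n=qd$, and the coordinates of $x$ are the vertices of a regular $n$-gon centred at $0$. The matrix $R$ is the permutation given by $x_{R(i)}=\zeta x_i$. Each of its cycles contains at most one boundary state, and some cycle contains none.
\end{proposition}
\begin{proof}
Let $K$ be the convex hull of the coordinates of $x$. Every power of $\lambda$ maps the convex hull of the coordinates of $v$ into itself. For $\tau\ge0$, we have $\lambda^{q\floor{\tau/\alpha}}\to e^{\tau(u-1)}$ by \eqref{eq:crossing}. Therefore $e^{\tau(u-1)}K\subseteq K$, as in \cite[Theorem~3.2]{VG}. These spirals meet every ray from $0$, so $0$ is interior to $K$.

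Let $y$ be a vertex of $K$, and let $zy$ be the next vertex counterclockwise. The polygon $y^{-1}K$ lies to the left of the directed line from $1$ to $z$, and it contains the curve $e^{\tau(u-1)}$. Differentiating at $\tau=0$ gives
\[
 0\le\Im\bigl((\overline z-1)(u-1)\bigr)=2\sin(\pi/M)\,\varphi(z).
\]
By Lemma~\ref{lem:polygon}, $K$ has at least $qd$ vertices.

Since $\zeta K\subseteq K$ and $\zeta^q=1$, multiplication by $\zeta$ permutes the vertices, in at least $d$ orbits of size $q$. As $2m<d$, one orbit contains no coordinate of a boundary state. Let $X\subseteq I_{n,m}$ be the set of states whose coordinates lie in this orbit. Choose $h$ with $R_{i,i+h}>0$ for all interior $i$. For $i\in X$, the convex combination $\zeta x_i=\sum_jR_{ij}x_j$ is a vertex. Thus $x_{i+h}=\zeta x_i$ and $i+h\in X$. Repeating this $n$ times gives $\zeta^n=1$, so $n=qd$.

Now $K$ has exactly $n=M$ vertices, and Lemma~\ref{lem:polygon} makes it regular. Every $\zeta x_i$ is a vertex, so $R$ is the stated permutation, with cycles of length $q$. One of them is $X$, and $R(i)=i+h$ for all interior $i$. Hence $h$ has order $q$ modulo $n$, and its translation orbits are the residue classes modulo $d$. Such a class contains at most one of the $2m<d$ consecutive boundary states. Its interior states therefore lead through all its $q$ states under $R$, so the class is a cycle of $R$.
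\end{proof}

\section{Divisor roots and products around cycles}
\label{sec:products}

\begin{theorem}
\label{thm:lower}
If $q\ge2$ and $2\le2m<d$, then $A\not\subseteq\Om_{n,m}$.
\end{theorem}
\begin{proof}
Assume \eqref{eq:false} and keep the notation above, so that $M=n$. We pass to subsequences freely. For each state $i$, put
\begin{equation}
 \mu_i=\frac{\lambda v_i}{v_{R(i)}}=\sum_jP_{ij}\frac{v_j}{v_{R(i)}}.
 \label{eq:mui}
\end{equation}
On every cycle $Y$ of $R$, the product telescopes:
\begin{equation}
 \prod_{i\in Y}\mu_i=\mu^q.
 \label{eq:product}
\end{equation}

We first show that
\begin{equation}
 1-P_{i,R(i)}=O(\alpha),\qquad \mu_i=\mu+o(\alpha)\qquad\text{for every }i.
 \label{eq:agree}
\end{equation}
Put $t=\max_i(1-P_{i,R(i)})$. Then $t\to0$, and $t>0$ because $|\lambda|<1$. We may assume that $P_{ij}/t\to g_{ij}\ge0$ for $j\ne R(i)$. The sums $g_i=\sum_{j\ne R(i)}g_{ij}$ have maximum $1$, and
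\[
 \frac{\mu_i-1}t\longrightarrow
 \sigma_i=\sum_{j\ne R(i)}g_{ij}\left(\frac{x_j}{x_{R(i)}}-1\right).
\]
By \eqref{eq:product} and \eqref{eq:crossing}, $\alpha/t$ has a finite limit $\tau$, and $\sum_{i\in Y}\sigma_i=\tau(u-1)$ on every cycle $Y$. Applying the real-linear map $z\mapsto\varphi(1+z)$ gives
\[
 \sum_{i\in Y}\sum_{j\ne R(i)}g_{ij}\,\varphi(x_j/x_{R(i)})=0.
\]
Each ratio here is an $n$th root of unity other than $1$, so $g_{ij}=0$ unless the ratio is $u$. Thus $\sigma_i=g_i(u-1)$ and $\sum_{i\in Y}g_i=\tau$.

By Proposition~\ref{prop:basic}(a), the numbers $g_i$ are equal on the interior states. The cycle without boundary states shows that their common value is $\tau/q$. Every other cycle has at most one boundary state, which must then have the same value. Hence all $g_i$ equal $1$ and $\tau=q$. It follows that $t\sim\alpha/q$ and $\mu_i=1+\alpha(u-1)/q+o(\alpha)$, proving \eqref{eq:agree}.

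Next let $i^+$ be the state with $x_{i^+}=ux_i$, and put $z_i=v_{i^+}/v_i$. These $n$ numbers tend to $u$ and have product $1$, so their arguments eventually sum to $2\pi$. By Lemma~\ref{lem:polygon}, $\varphi(z_i)\le0$ for some $i$, which we may take to be fixed. Let $Y$ be its cycle under $R$. Since $R(j^+)=R(j)^+$, we have
\[
 z_{R(j)}/z_j=\mu_j/\mu_{j^+}=1+o(\alpha)\qquad\text{for every }j.
\]
Consequently, $\varphi(z_i)\le o(\alpha)$ for all $i\in Y$.

Apply $\varphi$ to the convex combination \eqref{eq:mui}. The term $j=R(i)$ vanishes. The terms with $j\notin\{R(i),R(i)^+\}$ are eventually nonpositive, since their ratios tend to $n$th roots of unity other than $1$ and $u$. As $P_{i,R(i)^+}=O(\alpha)$, we get
\[
 \varphi(\mu_i)\le P_{i,R(i)^+}\,\varphi(z_{R(i)})\le o(\alpha^2)\qquad(i\in Y).
\]
Finally, write $\mu_i=\mu(1+\eta_i)$, where $\eta_i=o(\alpha)$. Identity \eqref{eq:product} says that $\prod_{i\in Y}(1+\eta_i)=1$, so $\sum_{i\in Y}\eta_i=o(\alpha^2)$. Therefore
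\[
 \varphi(\mu)=\frac1q\sum_{i\in Y}\varphi(\mu_i)+o(\alpha^2)\le o(\alpha^2),
\]
contrary to \eqref{eq:crossing}.
\end{proof}

\begin{proof}[Proof of the formulas for $\kappa_n(A)$ and $m_n^*$]
If $q=1$, then $d=s=n$, and \eqref{eq:ito} makes $\lambda$ a convex combination of $1$ and an $n$th root of unity. Thus $A\subseteq H_n$ and $\kappa_n(A)=0$.

Let $q\ge2$. The coprime numbers $q,s$ cannot both divide $n$, since $qs\ge q+s>n$. One endpoint of $A$ therefore lies outside $H_n$, which excludes $m=0$. Theorem~\ref{thm:lower} excludes $1\le m<\ceil{d/2}$, and Proposition~\ref{prop:chains} shows that $m=\ceil{d/2}$ suffices.

By \eqref{eq:sector}, $m_n^*$ is the largest of the numbers $\kappa_n(A)$. The maximum is attained at $q=2$ and equals $\ceil{\frac12\floor{n/2}}=\ceil{(n-1)/4}$.
\end{proof}

\section{Complete spectra and consecutive Toeplitz rows}
\label{sec:spectra}

Clearly $m_n^*\le j_n^*\le\floor{n/2}$, which settles $n=3$. For $n\ge4$, put $m=\floor{n/2}-1\ge1$. There are then three interior rows if $n$ is odd and two if $n$ is even. We must find a stochastic spectrum that $\Q_{n,m}$ misses. Call two rows \emph{alike} if they have the same diagonal entry and the same set of positive entries. Any two interior rows are alike.

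We use the following facts from Perron--Frobenius theory \cite[Chapter~8]{HJ}. The spectrum of a nonnegative matrix is the union of the spectra of its irreducible diagonal blocks, one for each communicating class. The spectral radius $\rho$ of such a block is a simple eigenvalue. If $-\rho$ is also an eigenvalue, the spectrum of the block is invariant under $z\mapsto-z$. If the block has row sums at most $1$ and $\rho=1$, all its row sums equal $1$. We write $C_r$ for a cyclic permutation matrix of order $r$.

\subsection{Three interior rows}

The argument for odd orders is that of \cite[Section~5.1]{VG}.

\begin{proposition}
\label{prop:odd}
If $n\ge5$ is odd, then $j_n^*=(n-1)/2$.
\end{proposition}
\begin{proof}
Write $n=3k+r$ with $0\le r\le2$. Choose distinct $\epsilon_1,\ldots,\epsilon_k>0$ with $3\sum_j\epsilon_j<1$. Suppose $Q\in\Q_{n,m}$ has the spectrum of
\[
 \Id_r\oplus\bigoplus_{j=1}^k\bigl(\epsilon_j\Id_3+(1-\epsilon_j)C_3\bigr).
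\]
The only real eigenvalue is $1$, with multiplicity $k+r$. Hence $Q$ has $k+r$ communicating classes, all closed, and none has exactly two states. At most $r$ are singletons, because $\tr Q<r+1$. Counting states shows that $r$ classes are singletons and $k$ have three states.

Each three-state block $D$ has eigenvalues $1$ and $\epsilon_j+(1-\epsilon_j)e^{\pm2\pi\ii/3}$, for its own index $j$. Thus
\[
 0=\tr\bigl((D-\epsilon_j\Id_3)^2\bigr)\ge\sum_i(D_{ii}-\epsilon_j)^2,
\]
and its diagonal entries all equal $\epsilon_j$. The three interior states have equal diagonal entries, so they form one of these closed classes. This contradicts Proposition~\ref{prop:basic}(c).
\end{proof}

\subsection{Two interior rows}

Fix an odd integer $k\ge3$ and a small $\delta>0$. Write
\[
 L(z)=z^2-\delta z-\tfrac14=(z-a)(z+b),\qquad T_j=k\bigl(a^j+(-b)^j\bigr).
\]
Here $a-b=\delta$, and $a,b\to\frac12$ as $\delta\to0$. A \emph{ladder} is a stochastic matrix $P$ on states $x_i,y_i$, with $i$ read modulo $k$, whose only possible positive entries are
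\begin{gather*}
 P_{x_ix_i}=\delta,\qquad P_{x_iy_i}=r_i,\qquad P_{x_ix_{i+1}}=1-\delta-r_i,\\
 P_{y_ix_i}=\frac1{4r_i},\qquad P_{y_iy_{i+1}}=1-\frac1{4r_i},
\end{gather*}
where $\frac14<r_i\le1-\delta$ and $r_{k-1}=1-\delta$. This is the family of \cite[Lemma~5.5]{VG}; see Figure~\ref{fig:ladder}. The principal submatrix on each pair $\{x_i,y_i\}$ has characteristic polynomial $L$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=Stealth,font=\small,
 s/.style={circle,draw,inner sep=1pt,minimum size=7mm}]
\foreach \i in {0,1,2}{
 \node[s] (x\i) at (3.4*\i,1.8) {$x_{\i}$};
 \node[s] (y\i) at (3.4*\i,0) {$y_{\i}$};
 \path[->] (x\i) edge[loop above] node {$\delta$} (x\i);
 \draw[->] (x\i) to[bend left=20] node[right] {$r_{\i}$} (y\i);
 \draw[->] (y\i) to[bend left=20] node[left] {$\frac1{4r_{\i}}$} (x\i);}
\draw[->] (x0)--(x1); \draw[->] (x1)--(x2);
\draw[->] (y0)--(y1); \draw[->] (y1)--(y2);
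\draw[->] (y2) to[bend left=22] (y0);
\end{tikzpicture}
\caption{A ladder with $k=3$. The unlabelled arrows carry the remaining probability in each row. There is no arrow from $x_2$ to $x_0$.}
\label{fig:ladder}
\end{figure}

We first recover the pairs from three traces. As in \cite[Lemma~5.4]{VG}, we pass to the geometric symmetrisation, a construction studied by Schwenk \cite{Schwenk}. We then identify its eigenvalues with a polynomial test function, a standard device in moment problems.

\begin{lemma}
\label{lem:pairs}
Let $\delta$ be sufficiently small in terms of $k$. If a nonnegative matrix $Q$ of order $2k$ has $\tr Q^j=T_j$ for $j=1,2,4$, then its states split into $k$ pairs whose principal submatrices have characteristic polynomial $L$.
\end{lemma}
\begin{proof}
The symmetric matrix $B_{ij}=\sqrt{Q_{ij}Q_{ji}}$ has $\tr B=T_1$ and $\tr B^2=T_2$. The weight of a closed walk in $B$ is the geometric mean of the weights in $Q$ of that walk and its reverse. Hence $\tr B^4\le T_4$. The real eigenvalues $\theta_i$ of $B$ thus satisfy
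\[
 \sum_i\theta_i=k\delta,\qquad
 \sum_i\bigl(\theta_i^2-\tfrac14\bigr)^2
 \le k\bigl(a^2-\tfrac14\bigr)^2+k\bigl(b^2-\tfrac14\bigr)^2=O(\delta^2).
\]
For small $\delta$, exactly $k$ of them are near $\frac12$ and $k$ are near $-\frac12$.

Let $g$ be a quartic with $g'(z)=(z+b)(z+\delta)(z-a)$. It has no cubic term, because $a-b=\delta$. The three trace relations therefore give
\[
 \sum_ig(\theta_i)\le kg(a)+kg(-b).
\]
But $a$ is the unique minimiser of $g$ on $[-\delta,\infty)$, and $-b$ is the unique minimiser on $(-\infty,-\delta]$. So the eigenvalues of $B$ are $a$ and $-b$, each $k$ times.

Each connected component of $B$ has $a$ as a simple eigenvalue, so there are $k$ components. None has three or more states, since its trace would be at most $a-2b<0$. All of them are therefore pairs, with characteristic polynomial $L$. On each pair, $Q$ and $B$ have the same trace and determinant.
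\end{proof}

From now on, $\delta$ is as in Lemma~\ref{lem:pairs}. Walks and cycles follow positive entries, and are called \emph{external} if they do not stay in one pair. When every pair has characteristic polynomial $L$, the total weight of the external closed walks of length $j$ is $\tr Q^j-T_j$. The next proof condenses that of \cite[Lemma~5.5]{VG}.

\begin{lemma}
\label{lem:rigid}
A nonnegative matrix $Q$ with row sums at most $1$ and the spectrum of a ladder is itself a ladder, after relabelling.
\end{lemma}
\begin{proof}
In a ladder, an external closed walk goes round all $k$ pairs and uses the arrow $y_{k-1}\to y_0$. Either it stays among the $y_i$, or it also uses two arrows within pairs. Thus:
\begin{equation}
 \text{external closed walks of length $k$ exist, but none of length $<k$ or $k+1$.}
 \label{eq:walks}
\end{equation}
As $k\ge3$ and $k\ne4$, Lemma~\ref{lem:pairs} applies to $Q$. Equality of all traces then transfers \eqref{eq:walks} to $Q$. An external closed walk through a state with a loop can be lengthened by any amount, so its length is at least $k+2$.

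An external closed walk of length $k$ is a shortest one, so it repeats no state. It also avoids all states with loops. Every pair contains such a state, since its trace is $\delta>0$. The walk therefore visits each pair once. Call its states $y_0,\ldots,y_{k-1}$ and their partners $x_i$. Then $Q_{y_iy_i}=0$, $Q_{x_ix_i}=\delta$ and $Q_{x_iy_i}Q_{y_ix_i}=\frac14$.

Take an arrow from pair $i$ to pair $i+h$, where $1\le h<k$, and suppose that $e$ of its two ends are $x$ states. Returning along the cycle of $y$ states gives an external closed walk of length $k-h+1+e$. If $e=0$, this length is at least $k$, so $h=1$. If $e>0$, it is at least $k+2$, so $e=2$ and $h=1$. The only possible arrows between pairs are thus $y_i\to y_{i+1}$ and $x_i\to x_{i+1}$. The latter cannot all occur, since they would form a cycle of length $k$ with loops. Rotate the labels so that $x_{k-1}\to x_0$ is absent. Finally, $Q$ is irreducible with spectral radius $1$, so its row sums equal $1$.
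\end{proof}

\begin{lemma}
\label{lem:generic}
Let $P$ be a ladder for which $\delta,r_0,\ldots,r_{k-2}$ are algebraically independent over $\mathbb Q$. Then no ladder with the spectrum of $P$ has two rows alike. Moreover, $z$ and $-z$ are never both eigenvalues of $P$, even for $z=0$.
\end{lemma}
\begin{proof}
In any ladder, all external cycles pass through $y_0$, and each meets every pair. Expanding the determinant over families of disjoint cycles gives the characteristic polynomial
\begin{equation}
 f(z)=L(z)^k-G(z),\qquad
 G(z)=\sum_\gamma\wt(\gamma)\,(z-\delta)^{\xi(\gamma)}z^{\eta(\gamma)}.
 \label{eq:charpoly}
\end{equation}
Here $\gamma$ runs over the external cycles, and $\wt(\gamma)$ is the product of the entries along $\gamma$. The exponents $\xi(\gamma)$ and $\eta(\gamma)$ count the $x$ states and the $y$ states that $\gamma$ misses.

Keep $\delta$ fixed, put $F=\mathbb Q(\delta)$, and let the $r_i$ vary. For $1\le j<k$, let $\phi_j$ be the coefficient of $(z-\delta)^{k-1-j}$ in the Taylor expansion of $G$ at $\delta$. It is a Laurent polynomial over $F$ in $r_0,\ldots,r_{k-2}$, and its value is determined by $f$. For $0\le j<k$, let $\mathcal F_j$ be the subfamily with $r_j=\cdots=r_{k-1}=1-\delta$.

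In $\mathcal F_j$, every external cycle misses $x_{j+1},\ldots,x_{k-1}$, so $(z-\delta)^{k-1-j}$ divides $G$. In particular, $\phi_j$ vanishes on $\mathcal F_{j-1}$. However, $\phi_j>0$ at each point of $\mathcal F_j$ with $r_0,\ldots,r_{j-1}<1-\delta$. Indeed, all contributions to it are nonnegative, and the cycle
\[
 y_0\to x_0\to\cdots\to x_j\to y_j\to\cdots\to y_{k-1}\to y_0
\]
has $\xi=k-1-j$.

By induction, $\phi_1,\ldots,\phi_j$ are algebraically independent over $F$ as functions on $\mathcal F_j$. To see this, take a nontrivial relation and cancel the largest power of $\phi_j$ that divides it. Its restriction to $\mathcal F_{j-1}$ is then a nontrivial relation among $\phi_1,\ldots,\phi_{j-1}$.

Taking $j=k-1$, we find that the values of $\phi_1,\ldots,\phi_{k-1}$ at $P$ are algebraically independent over $F$. If a ladder with parameters $r_i'$ has the same spectrum, these $k-1$ values lie in $F(r_0',\ldots,r_{k-2}')$. Hence $r_0',\ldots,r_{k-2}'$ are also algebraically independent over $F$. Two rows in one pair have different diagonal entries. If rows in different pairs $i,j$ were alike, we would have $r_i'\in F(r_j')$ and $r_j'\in F(r_i')$. This contradicts the independence, since $r_{k-1}'\in F$ and at least one of $i,j$ differs from $k-1$.

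For the last assertion, the resultant of $f(z)$ and $f(-z)$ is a rational function of $\delta,r_0,\ldots,r_{k-2}$ over $\mathbb Q$. At $\delta=0$ and $r_i=1$, formula \eqref{eq:charpoly} gives $f(z)=(z^2-\frac14)^k-(\frac34z)^k$. Here $f(-z)-f(z)=2(\frac34z)^k$ and $f(0)\ne0$, so the resultant is nonzero. It is therefore nonzero at algebraically independent parameters.
\end{proof}

The remaining orders are reached by adjoining a two-state cycle, an idea from \cite[Theorem~5.7]{VG}.

\begin{theorem}
\label{thm:even}
If $n\ge4$ is even, then $j_n^*=n/2$.
\end{theorem}
\begin{proof}
Write $n=2k$ or $n=2k+2$ with $k$ odd. For $k\ge3$, let $\Lambda$ be the spectrum of a ladder as in Lemma~\ref{lem:generic}. Such ladders exist because algebraically independent tuples are dense. For $n=4$, let $\Lambda=\{1,\frac12\}$, which is a stochastic spectrum of order two.

If $n=2k$, Lemmas~\ref{lem:rigid} and~\ref{lem:generic} show that no stochastic matrix with spectrum $\Lambda$ has two rows alike. Hence $\Q_{n,m}$ misses $\Lambda$.

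If $n=2k+2$, adjoining the block $C_2$ gives the stochastic spectrum $\Lambda\cup\{1,-1\}$. Suppose $Q\in\Q_{n,m}$ has this spectrum. The class containing the eigenvalue $-1$ is closed, and its spectrum is invariant under $z\mapsto-z$. Since $\Lambda$ contains neither $0$ nor two opposite numbers, this spectrum is $\{1,-1\}$ and the block is $C_2$. The principal submatrix $Q'$ on the other states has spectrum $\Lambda$ and row sums at most $1$. By Proposition~\ref{prop:basic}(c), the two interior states do not both belong to $C_2$.

For $k\ge3$, Lemma~\ref{lem:rigid} makes $Q'$ a ladder. No two of its rows are alike, and none has an entry $1$ as the rows of $C_2$ do. The interior rows of $Q$ are therefore not alike, a contradiction.

For $n=4$, the diagonal entries of $Q'$ sum to $\frac32$, so both are positive. Both interior states must then belong to $Q'$, and both diagonal entries equal $\frac34$. The two off-diagonal entries are at most $\frac14$, and their product is $\frac9{16}-\frac12=\frac1{16}$. Thus both equal $\frac14$, and no transition leaves the interior. This contradicts Proposition~\ref{prop:basic}(c).
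\end{proof}

Proposition~\ref{prop:odd} and Theorem~\ref{thm:even} complete the proof of Theorem~\ref{thm:main}.

\section{Remaining questions}

When $q\ge2$, $q\mid n$ and $2\le2m<n/q$, Verbeken and Ginis also prove that $\Om_{n,m}$ coincides with $H_n$ near $\zeta$ \cite[Theorem~4.1]{VG}. The thresholds do not require this local equality, and we have not reproved it. Can the error $o(\alpha^2)$ in Section~\ref{sec:products} be given a sign, so that \eqref{eq:product} yields it as well?

The ladders in Lemma~\ref{lem:generic} have transcendental entries. The problem of finding explicit positive rational test matrices in every even order, posed in \cite[Section~8]{VG}, is not settled here.

\section*{Use of AI tools}
This note was written by an AI model. No step of the proof relies on machine computation.

\begin{thebibliography}{99}

\bibitem{DD}
N.~Dmitriev and E.~Dynkin, On characteristic roots of stochastic matrices, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 10 (1946), 167--184.

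\bibitem{HJ}
R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem{Ito}
H.~Ito, A new statement about the theorem determining the region of eigenvalues of stochastic matrices, \emph{Linear Algebra Appl.} 267 (1997), 241--246.

\bibitem{JP}
C.~R. Johnson and P.~Paparella, A matricial view of the Karpelevi\v{c} theorem, \emph{Linear Algebra Appl.} 520 (2017), 1--15.

\bibitem{Karpelevic}
F.~I. Karpelevi\v{c}, On the characteristic roots of matrices with nonnegative elements, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 15 (1951), 361--383.

\bibitem{KLS}
S.~Kirkland, T.~Laffey and H.~\v{S}migoc, The Karpelevi\v{c} region revisited, \emph{J. Math. Anal. Appl.} 490 (2020), 124332.

\bibitem{KS}
S.~Kirkland and H.~\v{S}migoc, Stochastic matrices realising the boundary of the Karpelevi\v{c} region, \emph{Linear Algebra Appl.} 635 (2022), 116--138.

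\bibitem{Schwenk}
A.~J. Schwenk, Tight bounds on the spectral radius of asymmetric nonnegative matrices, \emph{Linear Algebra Appl.} 75 (1986), 257--265.

\bibitem{VGpolygons}
B.~Verbeken and V.~Ginis, A proof of the Karpelevi\v{c} theorem via invariant polygons, arXiv:2609.26058 (2026).

\bibitem{VG}
B.~Verbeken and V.~Ginis, Spectra of stochastic matrices with a Toeplitz interior, arXiv:2610.42072 (2026).

\bibitem{VGdoubly}
B.~Verbeken and V.~Ginis, Eigenvalues of doubly stochastic matrices near permutation matrices, arXiv:2611.35235 (2026).

\end{thebibliography}
\end{document}
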